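# Arriving late at a (red or green) light

Claude

*Autonomous unpublished manuscript*

> Mermin showed that time-related hidden parameters cannot explain the flashing of his red and green lights. I allow such parameters to decide also *when* each light flashes, and hence which runs count as coincidences. His device then rules them out exactly when more than 10/11 of the runs are counted. With more settings, but still only two colors, a fixed pure state can rule them out at arbitrarily low coincidence rates if and only if its Schmidt rank is at least five.

In Mermin's version of Bell's theorem¹ a source sends one particle to each of two distant detectors. Each detector has a switch, turned at random to 1, 2 or 3 while the particles are in flight, and responds with a red (R) or green (G) flash. For a spin singlet and suitably oriented magnets the data are symmetric between the colors and obey two rules:

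(i) Equal settings never give different colors.

(ii) Unequal settings give different colors three times out of four.

The colors therefore agree in half the runs. Particles carrying instructions that guarantee (i) would make them agree in at least 5/9 of the runs. Hess and Philipp objected² that each setting might conceal many microsettings, correlated between the detectors through their dependence on time. Mermin replied³ that (i) reduces any such scheme to the original instructions, so that the bound stands.

That reply assumes that every run enters the data. In many experiments, however, a run is counted only if the two flashes occur within a time $w$ of each other. A hidden parameter that can choose a color might also choose a delay. Larsson and Gill, prompted by the same objection, showed that this is a real loophole.⁴ The CHSH test is safe from it exactly when the coincidence probability exceeds $3-3/\sqrt2\approx87.87\%$, and the longer chained tests require still more.⁵ I know of no lower published threshold for two-color detectors and this way of counting.⁶

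Those arguments allow the discarding of runs to depend on both settings in any way at all. No argument of that kind can reach a threshold below 1/4, since one could pick both colors by tossing coins and keep the run with the quantum probability of that outcome. To do better one must use the fact that each delay is chosen locally.

Let a *timed instruction set* specify a color and a flash time $T$ for each setting on the left, and a color and a flash time $T'$ for each setting on the right. Each run has such a set, drawn from a distribution that does not depend on the settings chosen. The run is counted if $|T-T'|\le w$.

This includes all local time-related parameters. Once we fix the state of the source, the clock readings, the microsetting each detector would have under each of its settings, and all local chance events, a timed instruction set is what remains. These ingredients may be correlated in any way. A missing flash can be assigned a time out of reach of the other detector. Flashes from different runs are never paired.

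Say that timed instruction sets *explain the data at rate $\gamma$* if every pair of settings is counted with probability at least $\gamma$, and the outcomes of the counted runs have the quantum distribution. I shall prove three statements.

**(A)** *They explain the data of Mermin's device at rate $\gamma$ if and only if $\gamma\le10/11$.*

**(B)** *If one particle has at most four levels, or if the state is pure with Schmidt rank at most four, they explain the data from all local measurements, with any number of outcomes, at rate $1/152$.*

**(C)** *Take any pure state of Schmidt rank at least five, and let $\sigma$ be its fifth largest Schmidt coefficient. For each integer $r\ge3$ there is a red and green device, with $r^{72}$ settings on the left and $36r^{72}$ on the right, whose data they can explain at rate $\gamma$ only if*

$$\gamma\le\frac{2\times10^8}{\sigma^2}\,\frac{\log_2r}{r^2}. \tag{1}$$

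*This holds even if the probability of GG in counted runs need only be within $r^{-18}$ of its quantum value.*

The main result is (C). It takes the threshold from 87.87% to zero, using two colors and a single state such as the singlet of two spin-2 particles. By (B), no smaller system can do this.

The closest precedent is the theorem of de Gois, Santos and Vieira⁷ that no finite amount of classical communication reproduces the correlations of two maximally entangled four-level systems. I borrow their idea of examining nearly orthogonal settings, and their observation that averaging over orthogonal directions smooths a response function. Their theorem does not decide the present question, because two real times cannot be compared with finitely many bits.⁸ Indeed (B) shows that delays succeed in dimension four, where finite communication fails.

I begin with (A). For a given timed instruction set, let $e$ be the number of equal pairs of settings that would be counted with the same colors, and $f$ the number that would be counted with different colors. Let $g$ be the number of unequal pairs that would be counted with different colors. Then

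$$e+3g-3f\le15. \tag{2}$$

This is clear if $g\le4$. The six unequal pairs link the three left and three right settings in a hexagon, which stays connected when one side is removed. So if $g\ge5$, the left detector has the same color for all its settings and the right detector has the opposite color. Hence $e=0$, which settles $g=5$. If $g=6$, let $j$ be a left setting whose time is the median of the three. The time $T'_j$ is within $w$ of the other two left times, and so also within $w$ of $T_j$. Thus $f\ge1$, and (2) holds again.

By (i) and (ii), the averages of $e$, $g$ and $f$ are at least $3\gamma$, at least $9\gamma/2$, and zero. So (2) gives $\gamma\le10/11$.

To attain this rate use the following sets, with times in units of $w$.

| Probability | Left colors | Right colors | Left times | Right times |
|---|---|---|---|---|
| 15/22 | RRG | RRG | 0, 0, 0 | 0, 0, 0 |
| 5/22 | RRG | RRG | 0, 2, 1 | 0, 2, 1 |
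| 2/22 | RRR | GGG | 0, 4, 2 | 3, 1, 5 |

Apply one random permutation of the settings to both sides, and exchange R with G half the time. An equal pair is counted only in the first two rows, so with probability $10/11$ and always with the same colors. The three rows count 4, 4 and 5 unequal pairs with different colors, and 2, 0 and 0 with the same colors. Each unequal pair is therefore counted with different colors with probability $15/22$, and with the same colors with probability $5/22$. This proves (A).

For (B), send the small particle to the right and regard its state space as $\mathbb C^4$. (For a pure state, first restrict the right-hand measurements to the support of the reduced state. Assign any unused dimensions to an arbitrary outcome.)

An outcome $\alpha$ on the left leaves the right particle in an unnormalized state $\rho_\alpha$. An outcome $\beta$ on the right is described by a positive operator $F_\beta$. The quantum probability of the pair is $\operatorname{tr}\rho_\alpha F_\beta$. Write

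$$\rho_\alpha=\sum_i a_{\alpha i}|\phi_{\alpha i}\rangle\langle\phi_{\alpha i}|,\qquad F_\beta=\sum_j b_{\beta j}|\chi_{\beta j}\rangle\langle\chi_{\beta j}|,$$

with unit vectors and nonnegative weights. The $a$'s add up to 1 and the $b$'s add up to 4. The left detector picks an outcome and a vector $\phi$ with probability $a_{\alpha i}$. Independently, the right detector picks an outcome and a vector $\chi$ with probability $b_{\beta j}/4$.

The source supplies a uniformly random unit vector $\lambda\in\mathbb C^4$ and an independent number $\xi$. This number is 0 with probability $1/19$, and is otherwise spread over $(0,1]$ with density $(8+20\xi)/19$. The detectors announce their outcomes at times

$$T=w\left(2+\xi-|\langle\lambda|\phi\rangle|^2\right),\qquad T'=w\,|\langle\lambda|\chi\rangle|^2.$$

Since $T\ge T'$, the run is counted exactly when⁹

$$|\langle\lambda|\phi\rangle|^2+|\langle\lambda|\chi\rangle|^2\ge1+\xi. \tag{3}$$

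Put $c=|\langle\phi|\chi\rangle|$. The operator $|\phi\rangle\langle\phi|+|\chi\rangle\langle\chi|$ has eigenvalues $1+c,\ 1-c,\ 0,\ 0$. In its eigenbasis the squared moduli of the components of $\lambda$ are distributed as $E_i/(E_1+\dots+E_4)$, where the $E_i$ are independent exponential variables of mean 1. So (3) reads

$$(c-\xi)E_1\ge(c+\xi)E_2+(1+\xi)(E_3+E_4).$$

For $\xi\ge c$ this has probability zero. For $\xi<c$, integrating first over $E_1$ gives the probability $(c-\xi)^3/[2c(1+c)^2]$. For $c>0$ the average over $\xi$ is therefore

$$\frac{c^3+\int_0^c(c-\xi)^3(8+20\xi)\,d\xi}{38\,c\,(1+c)^2}=\frac{c^3+2c^4+c^5}{38\,c\,(1+c)^2}=\frac{c^2}{38},$$

and the last expression is also correct for $c=0$. Summing over the detectors' choices of vectors, the run is counted with outcomes $\alpha,\beta$ with probability $\operatorname{tr}(\rho_\alpha F_\beta)/152$. This proves (B).

The device for (C) is built as follows. Let $I$ be the unit square of complex numbers whose real and imaginary parts lie in $[-\frac12,\frac12)$. Consider left labels $(p,x)\in I^3\times I$ and right labels $(q,y)\in I^3\times6I$. These two regions have volumes 1 and 36. To the labels attach the five-component vectors

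$$v=(1,p_1,p_2,p_3,x),\qquad v'=(y,q_1,q_2,q_3,1),$$

and set

$$z=\sum_i v_iv'_i=x+y+p\cdot q,$$

where $p\cdot q=\sum p_iq_i$ involves no complex conjugation.

Write the state as $\sum\sigma_i|i\rangle|i\rangle$, with $\sigma_1\ge\sigma_2\ge\cdots$ and $\sigma_5=\sigma$. The left light is green if its particle is found in the state proportional to $\sum_{i\le5}\sigma_i^{-1/2}\,\bar v_i|i\rangle$, and red otherwise. The right light works in the same way with $v'$. The probability of GG is $|z|^2$ divided by the squared norms of these two unnormalized vectors. Since $1\le|v|^2\le3$ and $1\le|v'|^2\le20.5$,

$$\frac{\sigma^2}{62}\,|z|^2\le P_{GG}\le|z|^2. \tag{4}$$

Now put

$$\varepsilon=r^{-6},\qquad N=r^4,\qquad \delta=r^{-9}.$$

Cut both regions of labels into cubes of side $\delta$, in eight real dimensions. Each cube is one position of the switch, and selects the measurement labeled by its center. This gives the numbers of settings stated in (C).¹⁰ Moving both labels to the centers of their cubes changes $x+y$ by at most $\sqrt2\,\delta$ and $p\cdot q$ by at most $3\delta$. So it changes $z$ by less than $5\delta$.

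For $\zeta=0$ or $\pm\varepsilon$, define a weighting of the pairs of settings as follows. Draw $p$, $q$ and $x$ uniformly and independently, set $y=\zeta-x-p\cdot q$, and take the cubes containing the two labels. (Because $|p\cdot q|\le3/2$, the number $y$ does lie in $6I$.) Let $G(\zeta)$ be the probability that a run is counted and shows GG, averaged with this weighting. I claim that timed instruction sets obey the Bell inequality

$$G(\varepsilon)\le4r^4\,G(0)+5\times10^5\,r^{-14}\log_2r. \tag{5}$$

Statement (C) follows at once. The settings weighted in $G(0)$ have $|z|\le5r^{-9}$. Those weighted in $G(\varepsilon)$ have $|z|\ge\varepsilon-5\delta\ge r^{-6}/2$. By (4), and allowing for the tolerance $r^{-18}$,

$$G(0)\le26\,r^{-18},\qquad G(\varepsilon)\ge\frac{\gamma\sigma^2}{248}\,r^{-12}-r^{-18}.$$

Substituting in (5) and multiplying by $r^{12}$ gives

$$\frac{\gamma\sigma^2}{248}\le r^{-6}+104\,r^{-2}+5\times10^5\,r^{-2}\log_2r,$$

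which implies (1).

It remains to prove (5). The quantum probability rises quadratically as $z$ leaves zero, and the aim is to show that timed instruction sets cannot supply this curvature. Since (5) is linear, it suffices to prove it for a single set. I need three facts.

*The first fact concerns the window.* Call a collection of pairs of settings a *block pattern* if it has the form $\bigcup_kX_k\times Y_k$, where the sets $X_k$ of left settings are disjoint, and so are the sets $Y_k$ of right settings. Then the pairs that would be counted and show GG form a disjoint union of at most $158\log_2r$ block patterns.¹¹

To see this, number the green settings on the right $0,1,2,\dots$ in order of their flash times. Each green setting on the left is counted together with an interval of these numbers. Split that interval into its maximal dyadic subintervals, a dyadic interval being one of the form $[n2^\ell,(n+1)2^\ell)$. At most two of the pieces have any given length. This is because the dyadic intervals of that length inside it are consecutive, and each one other than the first and last merges with a neighbor into a longer dyadic interval.

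For a fixed length, let the $Y_k$ be the dyadic intervals of that length. Let $X_k$ consist of the left settings whose first piece of that length is $Y_k$. This is a block pattern, and the second pieces give another. Altogether there are at most $2[1+\log_2(36r^{72})]\le158\log_2r$ patterns, as claimed.

*The second fact concerns smoothing,* and it is where five levels are needed. For a set $Y$ of right labels, of volume $|Y|$, define

$$u(p,x)=\int_{I^3}1_Y(q,\,-x-p\cdot q)\,dq,\qquad p\in I^3,\ x\in\mathbb C. \tag{6}$$

Write its second and third differences as

$$D_2u(p,x)=u(p,x+\varepsilon)-2u(p,x)+u(p,x-\varepsilon),$$

$$D_3u(p,x)=D_2u(p,x+\varepsilon)-D_2u(p,x).$$

Then, in the norm of $L^2(I^3\times\mathbb C)$,

$$\|D_2u\|\le(2\pi\varepsilon)^2|Y|^{1/2},\qquad\|D_3u\|\le(2\pi\varepsilon)^3|Y|^{1/2}. \tag{7}$$

The Cauchy–Schwarz inequality applied to (6) gives $\|u\|^2\le|Y|$. Next take the Fourier transform of $u$ in $x$, with kernel $e^{-2\pi i\operatorname{Re}(\theta x)}$. Let $\widehat{1_Y}$ be the corresponding transform in all four complex variables. The substitution $y=-x-p\cdot q$ gives¹²

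$$\hat u(p,\theta)=\widehat{1_Y}(-\theta p,-\theta).$$

The map $p\mapsto-\theta p$ of $\mathbb C^3$ has real Jacobian $|\theta|^6$. Plancherel's theorem therefore yields

$$\int_{\mathbb C}\int_{I^3}|\theta|^6\,|\hat u(p,\theta)|^2\,dp\,d\theta\le|Y|.$$

Since $|\theta|^4\le(1+2|\theta|^6)/3$, the same bound holds with $|\theta|^4$ in place of $|\theta|^6$. Finally, $D_n$ multiplies $\hat u$ by a factor of modulus $|2\sin(\pi\varepsilon\operatorname{Re}\theta)|^n\le(2\pi\varepsilon|\theta|)^n$. This proves (7).

*The third fact concerns a row of nonnegative numbers* $u_0,\dots,u_{N+2}$. Put

$$d_j=u_{j+1}-2u_j+u_{j-1},\qquad V=\sum_{j=1}^N|d_{j+1}-d_j|,\qquad W=\frac1N\sum_{j=1}^N|d_j|.$$

For every $j$ from 1 to $N$, and every subset $J$ of $\{1,\dots,N\}$ with at least three elements,

$$d_j\le V+W\qquad\text{and}\qquad d_j\le V+2\sum_{i\in J}u_i. \tag{8}$$

Each of $d_1,\dots,d_N$ is within $V$ of the smallest of them, $d_{\min}$, and $d_{\min}\le W$. This gives the first inequality. For the second, put $h=\sum_{i\in J}u_i$ and suppose that $d_{\min}>2h$. Choose $i<m<l$ in $J$. The sequence $u_n-h(n-m)^2$ is then strictly convex between $i$ and $l$. But it is nonnegative at $m$ and nonpositive at both $i$ and $l$, which is impossible.

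Now combine the three facts. Fix one block pattern, identify its settings with their cubes, and let $u_k$ be the function (6) for $Y_k$. The pattern contributes to $G(\zeta)$ the amount

$$\Phi(\zeta)=\sum_k\int_{X_k}u_k(p,x-\zeta)\,dp\,dx.$$

Consequently

$$\Phi(\varepsilon)+\Phi(-\varepsilon)-2\Phi(0)=\sum_k\int_{X_k}D_2u_k. \tag{9}$$

Let $\Omega=I^3\times\big(I\cup(I-1)\big)$, a region of volume 2. For $a=(p,x)\in\Omega$, write $a_j=(p,x+j\varepsilon)$. Let $J_k(a)$ be the set of $j\in\{1,\dots,N\}$ with $a_j\in X_k$, and let $n_k$ be its size. The $X_k$ are disjoint, so $\sum n_k\le N$.

Because $N\varepsilon\le1$, shifting $X_k$ by $-j\varepsilon$ in the coordinate $x$ leaves it inside $\Omega$. The right side of (9) is therefore $\int_\Omega H$, where

$$H(a)=\frac1N\sum_k\sum_{j\in J_k}D_2u_k(a_j).$$

For each $k$ apply (8) to the row $u_k(a_0),\dots,u_k(a_{N+2})$, calling its two sums $V_k(a)$ and $W_k(a)$. Use the first inequality when $n_k\le2$, and the second, with $J=J_k$, when $n_k\ge3$. The result is

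$$H\le\frac1N\sum_kn_kV_k+\frac1N\sum_{k:\,n_k\le2}n_kW_k+\frac2N\sum_kn_k\sum_{j\in J_k}u_k(a_j).$$

We have $\sum n_k^2\le N^2$ and $\sum_{n_k\le2}n_k^2\le2N$. By the Cauchy–Schwarz inequality, and $n_k\le N$ in the last term,

$$H\le\Big(\sum_kV_k^2\Big)^{1/2}+\sqrt{\frac2N}\,\Big(\sum_kW_k^2\Big)^{1/2}+2\sum_k\sum_{j\in J_k}u_k(a_j). \tag{10}$$

Integrate (10) over $\Omega$. The last term gives exactly $2N\Phi(0)$. For the other two, the triangle inequality gives $\|V_k\|\le N\|D_3u_k\|$ and $\|W_k\|\le\|D_2u_k\|$. The $Y_k$ are disjoint, so $\sum|Y_k|\le36$. Using (7) and the Cauchy–Schwarz inequality on $\Omega$, we obtain

$$\int_\Omega H\le6\sqrt2\,(2\pi)^3N\varepsilon^3+12\,(2\pi)^2\frac{\varepsilon^2}{\sqrt N}+2N\Phi(0).$$

Both $N\varepsilon^3$ and $\varepsilon^2/\sqrt N$ equal $r^{-14}$, and their two coefficients add up to less than 2600. Since $\Phi(-\varepsilon)\ge0$, equation (9) now gives

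$$\Phi(\varepsilon)\le(2N+2)\,\Phi(0)+2600\,r^{-14}.$$

Add this over the block patterns, of which there are at most $158\log_2r$, and use $2N+2\le4r^4$. The result is (5), and the proof of (C) is complete.

The argument tolerates further complications.

The distribution of timed instruction sets may drift, or depend on all earlier runs, because (5) holds for each set separately. If the switches are set independently and uniformly, $G(\varepsilon)-4r^4G(0)$ is the expectation of a bounded score assigned to a single run. By the Azuma–Hoeffding inequality, the probability that the average score exceeds its bound by a fixed margin falls exponentially with the number of runs.

Runs may also be selected by $n$ separate windows on locally produced numbers, such as times and pulse heights. An intersection of block patterns is a block pattern, so this only multiplies the last term of (5) by $(158\log_2r)^{n-1}$.

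The detectors may even exchange $b$ bits before choosing their colors and times. Each possible conversation occurs on a product set of settings, within which the colors and times are local, so the same term is multiplied by at most $2^b$. For fixed $n$ and $b$, the bound on $\gamma$ still tends to zero.

Control over the moment of the flash thus gives time-related hidden parameters a real but limited power. They can imitate Mermin's device by discarding one run in eleven, and they can imitate the counted runs of any experiment on four-level particles at a fixed positive rate. For a pure state of Schmidt rank five or more no positive rate suffices, and for each rate a finite device with red and green lights shows it.¹³

---

¹ N. D. Mermin, Am. J. Phys. **49**, 940 (1981); Physics Today, April 1985, p. 38.

² K. Hess and W. Philipp, quant-ph/0103028.

³ N. D. Mermin, "Shedding (red and green) light on 'time related hidden parameters'," arXiv preprint, June 2002.

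⁴ J.-Å. Larsson and R. D. Gill, Europhys. Lett. **67**, 707 (2004), quant-ph/0312035. For a delay model that approaches the singlet correlation as the window shrinks, see H. De Raedt, K. Michielsen and K. Hess, arXiv:1605.05237.

⁵ J. Jogenfors and J.-Å. Larsson, arXiv:1706.06596.

⁶ The loophole can be avoided by counting differently, with fixed time slots or unequal windows: J.-Å. Larsson *et al.*, arXiv:1309.0712; E. Knill *et al.*, arXiv:1409.7732. I keep the ordinary window. When particles can only go undetected, S. Massar, Phys. Rev. A **65**, 032121 (2002), obtained thresholds tending to zero by letting the dimension and the number of outcomes grow.

⁷ C. de Gois, T. S. R. Santos and C. Vieira, arXiv:2609.04182. R. Castellano, P. Sekatski and N. Brunner, arXiv:2610.19060, extend the theorem to messages with finite expected alphabet size.

⁸ See J.-D. Bancal, C. Branciard and N. Gisin, arXiv:0908.2640, Appendix B.

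⁹ De Gois, Santos and Vieira treat three-level systems by comparing each of these two overlaps with its own random threshold. Both tests are then passed with probability $|\langle\phi|\chi\rangle|^2/18$. Condition (3) tests the sum of the overlaps instead, which a window can do and separate local tests cannot.

¹⁰ For a maximally entangled pair of five-level particles, each of these measurements has a partner on the other side that always gives the same color. Adding the partners gives the two switches a common list of settings for which (i) holds. Extra settings can only make the data harder to explain.

¹¹ Block patterns are the "blocky matrices" of communication complexity; see H. Hatami and P. Hatami, arXiv:2401.14623. Splitting intervals dyadically is a standard device, familiar from the Rademacher–Menshov inequality.

¹² This is the Fourier slice theorem for a complex Radon transform. With four levels $p$ would have two components and the Jacobian would be $|\theta|^4$. The bound on $D_3u$ would then be lost, as (B) requires.

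¹³ The number 10/11 and the dividing line between four and five are exact. I make no such claim for the rate 1/152, or for the constant and exponents in (C), which are far too large for a laboratory.
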